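# Finitely generated subgroups of branch groups, with and without subgroup induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finitely generated subgroups of a branch group are known to be virtually products of diagonal subgroups when the group is self-replicating, is tree-primitive and has the subgroup induction property. We extend this in two directions. First, we show that a block structure with clopen supports is equivalent to the weak subgroup induction property for every finitely generated branch group, and that it implies subgroup separability. Second, we prove a block structure theorem with no induction hypothesis, for all finitely generated torsion subgroups of polyspinal groups on the $p$-adic tree. We then determine which torsion spinal groups on this tree have weak subgroup induction, and prove that all torsion Grigorchuk groups $G_\omega$ and all torsion multi-GGS groups are subgroup separable.

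## 1. Introduction

### Definitions

Let $T$ be a locally finite, spherically homogeneous rooted tree in which every vertex has at least two children. The *cylinder* $[v]\subseteq\partial T$ is the set of rays through $v$. "For all deep $v$" means for all vertices of sufficiently large level.

Automorphisms act on the right, and their sections satisfy $(gh)|_v=g|_v\,h|_{vg}$. For $H\le\operatorname{Aut}T$, write $\operatorname{St}_H(n)$ for the stabiliser of level $n$, and put
$$H_v=\{h|_v: h\in H,\ vh=v\}.$$
For a clopen set $U\subseteq\partial T$, let $R_G(U)$ be the subgroup of $G$ acting trivially outside $U$. A level-transitive group $G$ is *branch* if $\prod_{|v|=n}R_G([v])$ has finite index in $G$ for all $n$. A level-transitive group is *tree-primitive* if every invariant partition of a level is the partition according to ancestors on some fixed level.

A group $G$ has the *weak subgroup induction property* (weak SIP) if, for every finitely generated $H\le G$ and all deep $v$, the group $H_v$ is finite or has finite index in $G_v$. This is equivalent to the formulation in [GLN, Proposition 4.3] and [FL], because finite sections become trivial on passing to a deeper level stabiliser.

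A self-similar group $G$ has the *subgroup induction property* (SIP) if every inductive class contains all finitely generated subgroups. A class of subgroups is *inductive* if it contains $1$ and $G$, is closed under finite-index overgroups, and contains each finitely generated $H\le \operatorname{St}_G(1)$ whose first-level sections it contains.

A *clopen block subgroup* of $G$ is a product $D_1\times\dots\times D_r$, $r\ge0$, of the following form. There are finitely many pairwise disjoint nonempty clopen sets $U_{ij}$ with $D_i\le\prod_jR_G(U_{ij})$, and every projection $D_i\to R_G(U_{ij})$ is injective with finite-index image. If all $U_{ij}$ are cylinders, this is a *block subgroup* in the sense of [GLN].

A group is *subgroup separable*, or LERF, if its finitely generated subgroups are closed in the profinite topology.

### Previous results

Grigorchuk and Wilson [GW] proved SIP and LERF for the first Grigorchuk group. Garrido [Ga] did the same for the Gupta–Sidki $3$-group.

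The main theorem of Grigorchuk, Leemann and Nagnibeda [GLN, Theorem 2.9] states that a finitely generated self-similar branch group has weak SIP if and only if its finitely generated subgroups are exactly those containing a block subgroup of finite index. They deduce LERF under the congruence subgroup property.

Francoeur, Grigorchuk, Leemann and Nagnibeda [FGLN] pointed out that this proof is incomplete. Their Theorem 1.1 is the most general block theorem I know of. It gives the block structure for finitely generated branch groups that are **self-replicating, tree-primitive and have SIP**. They also refine the blocks for regular branch groups with trivial branch kernel.

Francoeur and Leemann [FL] proved that finitely generated self-similar branch groups with SIP are LERF, and that torsion GGS groups have SIP. They left open whether weak SIP implies SIP. The concrete groups covered by these papers are the first Grigorchuk group and the torsion GGS groups. D'Angeli and Rodaro [DR] showed that, for these groups, LERF cannot be strengthened to double coset separability.

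### New results

**Theorem A.** *For any finitely generated branch group $G\le\operatorname{Aut}T$, the following are equivalent.*

1. *$G$ has weak SIP.*
2. *A subgroup of $G$ is finitely generated if and only if it contains a clopen block subgroup with finite index.*

*If they hold, then $G$ is LERF. The word "clopen" can be deleted from (2) if $G$ satisfies*

> **(TP)** *every finite-index subgroup of $G$ has tree-primitive sections at all deep vertices.*

No self-similarity or congruence subgroup property is assumed. Theorem A contains [FGLN, Theorem 1.1]. Indeed, in a self-replicating group $G$, the subgroups whose deep sections are all finite or equal to $G$ form an inductive class, so SIP and tree-primitivity imply weak SIP and (TP).

Example 2.3 shows that "clopen" cannot be deleted in general, so [GLN, Theorem 2.9] is false as stated. Example 2.4 shows that weak SIP is strictly weaker than SIP.

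The next theorem needs no induction hypothesis. Fix a prime $p$, and let $T=X^*$ with $X=\mathbb F_p$. Let $a$ add $1$ to the first letter, and put $A=\langle a\rangle$.

An automorphism $b$ is *directed* along a ray $\xi_1\xi_2\cdots$ if, for every $n\ge0$, the section $b^{(n)}=b|_{\xi_1\cdots\xi_n}$ fixes the first level and $b^{(n)}|_x\in A$ for all $x\ne\xi_{n+1}$. These elements of $A$ are the *side entries of $b$ at level $n$*. We call $b$ *active at level $n$* if one of them is nontrivial. The automorphisms directed along one ray form an elementary abelian $p$-group. A subgroup of it is active at level $n$ if one of its elements is.

Borrowing a name from [PT], we call $\langle a,b_1,\dots,b_k\rangle$ *polyspinal* if each $b_i$ is directed along some ray. The rays and side entries are arbitrary. The class includes Grigorchuk's groups $G_\omega$, the Šunić groups, and the multi-GGS and multi-EGS groups.

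**Theorem B.** *Let $H$ be a finitely generated torsion subgroup of a polyspinal group. The ambient group need not be torsion or branch.*

1. *For all deep $v$, the group $H_v$ is finite or is conjugate in $\operatorname{Aut}T$ to a just infinite branch polyspinal group.*
2. *There are pairwise incomparable vertices $u_{ij}$, with $H_{u_{ij}}$ of the second kind in (1), and a finite-index subgroup $D_1\times\dots\times D_r$ of $H$ with the following properties. Each $D_i$ fixes the vertices $u_{ij}$ and acts trivially outside $\bigcup_j[u_{ij}]$. Each section map $D_i\to H_{u_{ij}}$ is injective with finite-index image.*

*In particular, $H$ is commensurable with a finite direct product of just infinite branch groups.*

A group $\langle a,B\rangle$ is *spinal* if $B$ is a finite group of automorphisms directed along $0^\infty$. It is a *multi-GGS group* if moreover $B\neq1$ and $b^{(1)}=b$ for all $b\in B$. The GGS groups are the multi-GGS groups with $B$ cyclic.

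**Theorem C.** *A level-transitive torsion spinal group $\langle a,B\rangle$ has weak SIP if and only if*

> $(*)$ *every subgroup $C\le B$ that is active at all large levels satisfies $C^{(n)}=B^{(n)}$ for some $n$.*

*In particular, every torsion Grigorchuk $p$-group $G_\omega$ has weak SIP and is LERF, and its finitely generated subgroups are virtually block subgroups.*

These groups fall into continuum many isomorphism classes [Gr1].

**Theorem D.** *Let $G=\langle a,B\rangle$ be a torsion multi-GGS group. Every deep section of a finitely generated subgroup is finite or conjugate in $G$ to $\langle a,C\rangle$ for some $1\ne C\le B$. Moreover $G$ is LERF, although it fails weak SIP whenever $B$ is not cyclic.*

Apart from elementary facts, the proofs use two published theorems.

* **Rubin's theorem** [Ru]. Call an action on a Cantor set *locally dense* if, for every open $U$ and $x\in U$, the orbit of $x$ under the elements supported in $U$ is dense in a neighbourhood of $x$. Any two faithful locally dense actions of a group on Cantor sets are related by an equivariant homeomorphism.
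* **Garrido and Uria-Albizuri** [GU], used only for Theorem D. Every multi-GGS group other than the constant-vector GGS group has the congruence subgroup property: each finite-index subgroup contains a level stabiliser. The exceptional group is not torsion.

## 2. Subdirect products and Theorem A

Let $G_1,\dots,G_s$ be finitely generated torsion branch groups acting on boundaries $Y_1,\dots,Y_s$. Let $\Pi=\prod G_i$ act on $Y=\bigsqcup Y_i$, and write $R(U)=R_\Pi(U)$.

Every clopen set is a union of cylinders of one level. The definition of a branch group therefore gives two facts, neither of which uses torsion:

* $R(U)$ is finitely generated, and it is infinite if $U\ne\emptyset$;
* if $U=U_1\sqcup\dots\sqcup U_k$ with all $U_j$ clopen, then $\prod_j R(U_j)$ has finite index in $R(U)$.

Say that $L$ is *large on $U$* if it is a finite-index subgroup of $R(U)$. Then $L\times R(Y\setminus U)$ has finite index in $\Pi$, so its number of orbits on level $n$ is eventually constant. Hence the orbit closures of $L$ partition $U$ into finitely many clopen sets. Applying this to $L\cap R([v])$ shows that $L$ acts locally densely on $U$.

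The following lemma is a version of a result of Garrido and Wilson [GaW].

**Lemma 2.1.** *If $L$ is large on $U$ and $N\trianglelefteq L$, then $N$ is large on an $L$-invariant clopen set $V\subseteq U$. In particular, $N$ is trivial or infinite.*

*Proof.* The set $V$ of points moved by $N$ is open and $L$-invariant. It is therefore a union of orbit closures, and so is clopen. By compactness, $V$ is a finite disjoint union of cylinders $[v]$ with $v$ moved by some $g\in N$.

For $x,y\in L\cap R([v])$ we have $[x,y]=[[g,x],y]\in N$. The group $L\cap R([v])$ is finitely generated and torsion, so its derived subgroup has finite index in it, and hence in $R([v])$. Thus $N$ has finite index in $R(V)$. ∎

A *virtual retract* is a retract of a finite-index subgroup. Virtual retracts of residually finite groups are profinitely closed, since the image of a retraction is its fixed set. The use of Rubin's theorem for branch groups in the next proof goes back to [LN].

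**Proposition 2.2.** *Let $K\le\Pi$, and suppose that each projection $K_i$ of $K$ has finite index in $G_i$.*

(a) *$K$ is a virtual retract of $\Pi$.*

(b) *$K$ contains with finite index a clopen block subgroup of $\Pi$, in which the sets belonging to any one factor lie in distinct $Y_i$.*

(c) *If every $G_i$ satisfies (TP), these sets can be chosen to be cylinders.*

*Proof.* (a) Let $N_i$ be the projection to $G_i$ of the elements of $K$ whose first $i-1$ coordinates are trivial. Since $N_i\trianglelefteq K_i$, it is large on a $K_i$-invariant clopen set $Z_i\subseteq Y_i$. Put $Z=\bigsqcup Z_i$ and $M=\prod K_i$.

The group $K$ acts faithfully on $Z$, because the first nontrivial coordinate of a nontrivial element lies in some $N_i$.

The restriction $K|_Z$ has finite index in $M|_Z$. Indeed, $N_i$ has finite index in $K_i|_{Z_i}$. Multiplying by elements of $K$, we can therefore move the coordinates of any element of $M|_Z$ into fixed finite transversals, one after another.

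The preimage of $K|_Z$ in $M$ thus has finite index in $\Pi$, and it retracts onto $K$.

(b) Replace $K$ by its finite-index subgroup $K\cap(R(Z)\times R(Y\setminus Z))$, and let $K_i$ denote the new projections. Now $K\cong K|_Z$, and $K|_Z$ is large on $Z$.

By Lemma 2.1, the kernel of $K\to K_i$, viewed in $K|_Z$, is large on $Z\setminus V_i$ for some $K$-invariant clopen set $V_i\subseteq Z$. It therefore has finite index in the kernel of the action of $K$ on $V_i$. The two kernels are equal, since $K_i$ has no nontrivial finite normal subgroup.

So $K_i$ acts faithfully and locally densely on both $V_i$ and $Y_i$. Rubin's theorem gives a $K$-equivariant homeomorphism $f_i:V_i\to Y_i$.

Partition $Z$ into cylinders $[u]$ of one level, deep enough that each is contained in or disjoint from each $V_i$. Let $D_u$ consist of the elements of $K$ acting trivially on $Z\setminus[u]$. Then $\prod_uD_u$ has finite index in $K$.

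If $[u]\cap V_i=\emptyset$, then $D_u$ acts trivially on $Y_i$. If $[u]\subseteq V_i$, it acts faithfully on $f_i([u])$ and trivially on the rest of $Y_i$. For fixed $i$, the sets $f_i([u])$ partition $Y_i$, and the product of the images of the $D_u$ has finite index in $G_i$. Hence the image of $D_u$ is large on $f_i([u])$. This proves (b).

(c) The $K$-translates of $[u]$ are pairwise equal or disjoint, so the same holds for $f_i([u])$. By uniform continuity, for deep $u$ the set $f_i([u])$ lies in a cylinder $[v]$ with $(K_i)_v$ tree-primitive. Its translates under the stabiliser of $v$ form an invariant clopen partition of $[v]$. It is therefore a cylinder. ∎

**Proof of Theorem A.** Clopen block subgroups are finitely generated. Their deep sections are trivial or have finite index in the corresponding sections of $G$. Hence (2) implies (1).

Assume (1). If $g\in G$ had infinite order, then $\langle g\rangle$ would have an infinite section on every level, and some $G_v$ would be virtually cyclic. This is impossible, since $G_v$ contains a direct product of two infinite groups. So $G$ is torsion, as observed in [FL], and each $G_v$ is a finitely generated torsion branch group.

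Let $H\le G$ be finitely generated. Take a deep level $n$, and let $v_1,\dots,v_s$ be its vertices with $H_{v_i}$ infinite. The subgroup
$$K=H\cap\prod_i R_G([v_i])$$
has finite index in $H$. Apply Proposition 2.2 with $G_i=G_{v_i}$.

Each coordinate of an element of $K$ belongs to $G$, so part (b) produces a clopen block subgroup of $G$. This proves (2). Condition (TP) passes from $G$ to the groups $G_{v_i}$, so under (TP) part (c) gives cylinders.

By part (a), $K$ is a virtual retract of $\prod_iR_G([v_i])$, which is a direct factor of a finite-index subgroup of $G$. Thus $K$ is closed in $G$. So is $H$, which is a finite union of cosets of $K$. ∎

**Example 2.3 (cylinders do not always suffice).** The first Grigorchuk group $\mathfrak G$ is regular branch over a finite-index subgroup $J$ [BGS]. Let $H\cong J$ consist of the elements that act as the same element of $J$ on $[0]$ and on $[10]$, and trivially on $[11]$.

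Now let $\mathfrak G$ act on the $4$-ary tree of words of even length. It is still self-similar and branch, and it still has weak SIP. We claim that the infinite finitely generated group $H$ contains no nontrivial block subgroup for this tree.

Suppose that $D\le H$ is a factor of such a subgroup, with cylinders $[u_j]$ where the lengths $|u_j|$ are even. The union of these cylinders is the set of points moved by $D$. The map $0w\mapsto10w$ is $D$-equivariant. So we may assume that $[u_1]\subseteq[0]$ and that $[u_2]$ meets $[1u_1]$. By parity, one of $[u_2]$ and $[1u_1]$ strictly contains the other.

The group $D$ acts faithfully on both. But its action on the larger one contains nontrivial elements supported in any given subcylinder, and in particular outside the smaller one. This is a contradiction.

**Example 2.4 (weak SIP does not imply SIP).** Let $G_3=\langle a,b\rangle$, with $b=(b,a,a^{-1})$, be the Gupta–Sidki $3$-group. Let $\nu$ negate every letter. Then $\nu|_x=\nu$ and $\nu a\nu=a^{-1}$. Also $\nu b\nu=b$, since both sides satisfy the same recursion.

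So $G=G_3\rtimes\langle\nu\rangle$ is a self-replicating branch group. It inherits weak SIP from its index-two subgroup $G_3$.

However, $\operatorname{St}_G(1)\le G_3$, so no subgroup of $\operatorname{St}_G(1)$ has $G$ as a section. The class consisting of $G$ and its finite subgroups is therefore inductive. It omits $G_3$, so $G$ does not have SIP.

## 3. Torsion polyspinal groups are branch

For a polyspinal group $G=\langle a,b_1,\dots,b_k\rangle$, put $G^{(n)}=\langle a,b_1^{(n)},\dots,b_k^{(n)}\rangle$. All level-$n$ sections of elements of $G$ lie in $G^{(n)}$.

The group $\operatorname{St}_G(1)$ is generated by the $A$-conjugates of the $b_i$. Hence each $G_x$, $x\in X$, is generated by the $b_i^{(1)}$ and the side entries at level $0$. It follows that $G$ is level-transitive exactly when some $b_i$ is active at each level. In that case $G_v=G^{(|v|)}$ for all $v$.

**Lemma 3.1.** *Let $G$ be a level-transitive torsion polyspinal group. Then $\operatorname{St}_G(n)$ has finite index in $(G^{(n)})^{X^n}$ for all $n$. Moreover, $G$ is branch, just infinite and tree-primitive.*

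*Proof.* Fix distinct $x,y\in X$ and put $j=y-x$. By Goursat's lemma, there are epimorphisms $\alpha,\beta:G^{(1)}\to Q$ with
$$\{(g|_x,g|_y):g\in\operatorname{St}_G(1)\}=\{(s,t):\alpha(s)=\beta(t)\}.$$
The conjugates of $b_i$ give $\alpha(b_i|_z)=\beta(b_i|_{z+j})$ for all $z\in X$. In particular $\alpha(b_i^{(1)})\in\beta(A)$, so $Q=\langle\alpha(a),\beta(a)\rangle$.

If $p=2$, then $Q$ is a torsion quotient of the infinite dihedral group, so it is finite. If $p$ is odd, choose a nontrivial side entry $b_i|_z$. At least one of $b_i|_{z+j}$ and $b_i|_{z-j}$ is also a side entry. Hence $\alpha(A)\le\beta(A)$ or $\beta(A)\le\alpha(A)$, and again $Q$ is finite.

Thus $N_y=\ker\alpha=\{g|_x:g\in\operatorname{St}_G(1),\ g|_y=1\}$ has finite index in $G^{(1)}$. Put $N=\bigcap_{y\ne x}N_y$.

We now use a standard argument for subdirect products [BHMS]. An iterated commutator of $p-1$ elements $g_y$, one for each $y\neq x$ and with $g_y|_y=1$, is supported in $[x]$. So the section of $R_G([x])$ at $x$ contains the lower central term $\gamma_{p-1}(N)$. This has finite index, because finitely generated torsion nilpotent groups are finite.

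This proves the first assertion for $n=1$. The general case follows by applying it to each $G^{(n)}$. Hence $G$ is branch, and it is just infinite by Lemma 2.1.

For tree-primitivity, we show by induction on $|v|$ that every subgroup $M\ge\operatorname{St}_G(v)$ is the stabiliser of a prefix of $v$. Assume $M>\operatorname{St}_G(v)$, and let $v'$ be the parent of $v$. If $M\ge\operatorname{St}_G(v')$, induction applies.

Otherwise $M\cap\operatorname{St}_G(v')=\operatorname{St}_G(v)$. Since $G$ acts on each level as a finite $p$-group, the normaliser of $\operatorname{St}_G(v)$ contains both $\operatorname{St}_G(v')$ and an element of $M\setminus\operatorname{St}_G(v)$. By induction it contains $\operatorname{St}_G(v'')$, where $v''$ is the parent of $v'$.

So an element of $G_{v''}$ that fixes one vertex of the second level fixes all of them. This fails for $b_i^{(|v''|)}$ when $b_i$ is active at level $|v''|$. ∎

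## 4. Diagrams and Theorem B

We represent subgroups by labelled graphs, in the spirit of Stallings [St], and lift these graphs as one does with dual Moore diagrams of automata [Ne]. Lifting preserves the number of edges that carry directed labels, and the cycle space on those edges can only grow. Once it stops growing, the structure of the subgroup can be read from the graph.

### Diagrams

A *diagram* is a finite graph $\Gamma$ with labelled edges, where reversing an edge inverts its label. Each edge is designated either *plain*, with a label in $A$, or *special*, with a label directed along a specified ray. The label of a path is the product of its edge labels. The labels of closed paths at $u$ form a group $\pi(\Gamma,u)$. For connected $\Gamma$ we call it *the group of $\Gamma$*; it is defined up to conjugation by path labels.

The *lift* $\Gamma'$ has vertex set $V(\Gamma)\times X$. An edge from $u$ to $w$ with label $g$ gives, for each $x\in X$, an edge
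$$(u,x)\longrightarrow(w,xg)\quad\text{with label }g|_x.$$
Thus $\Gamma'$ is a $p$-fold cover of $\Gamma$. The lifts of a plain edge are plain and have trivial labels. A special edge with ray $\xi$ has one special lift, at $x=\xi_1$, which carries the shifted ray. Its other lifts are plain and carry its side entries.

Write $\Gamma^n$ for the $n$-th iterated lift. We identify the special edges of all the $\Gamma^n$ with a single set $E$. Path lifting gives
$$\pi(\Gamma^n,(u,v))=\pi(\Gamma,u)_v\qquad(v\in X^n).$$

Fix a polyspinal group $G=\langle a,b_1,\dots,b_k\rangle$ and a finitely generated torsion subgroup $H\le G$. Then $H$ is the group of a wedge of circles spelling its generators.

**Lemma 4.1.** *For all deep $v$, the group $H_v$ is finite or level-transitive.*

*Proof.* Let $\Gamma$ be this wedge. The partitions of $E$ by components of $\Gamma^n$ become finer as $n$ grows, so they are constant for $n\ge N$.

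Suppose that $|v|\ge N$ and that $H_v$ fixes the first level. Let $\Delta$ be the corresponding component of $\Gamma^{|v|}$. Its lift consists of $p$ disjoint copies of the graph $\Delta$. One copy, $\Delta_1$, contains all the special edges, so the groups of the other copies lie in $A$.

Every plain edge of $\Delta_1$ lies over a plain edge, and so has trivial label. The components of $\Delta_1'$ are therefore the copies $\Delta_1\times\{x\}$. One of them contains all the special edges, so the rays of these edges have the same first letter. Repeating this argument shows that the rays are equal. Hence the group of $\Delta_1$ is a finitely generated elementary abelian $p$-group. All first-level sections of $H_v$ are thus finite, and so is $H_v$.

Consequently, if $|v|\ge N$ and $H_v$ is infinite, then $H_v$ acts on $X$ as $A$, and so transitively. Its first-level sections are conjugate to one another, so they are all infinite. By induction, $H_v$ is level-transitive. ∎

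### Stable diagrams

An *island* of a diagram is a component of the graph obtained by deleting its special edges. Contracting each island to a point gives a graph $\overline\Gamma$ with edge set $E$. Let $\mathcal Z(\Gamma)\le\mathbb Q^E$ be its cycle space. Equivalently, $\mathcal Z(\Gamma)$ is obtained from the cycle space of $\Gamma$ by forgetting the plain coordinates.

The sum of all lifts of a $1$-cycle is a $1$-cycle with the same special coordinates. Hence
$$\mathcal Z(\Gamma)\subseteq\mathcal Z(\Gamma').$$

Suppose that $\Gamma$ is connected and that its group is torsion and level-transitive. Then every $\Gamma^n$ is connected. If $\Gamma^n$ has $k_n$ islands, then $\dim\mathcal Z(\Gamma^n)=|E|-k_n+1$. So $k_n$ is non-increasing.

Call such a diagram *stable* if $k_n$ is constant. All the graphs $\overline{\Gamma^n}$ then have the same cycle space $\mathcal Z$. They therefore have the same circuits and spanning trees, viewed as subsets of $E$. Here a circuit is a minimal nonempty support of an element of $\mathcal Z$.

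**Lemma 4.2.** *In a stable diagram, at most one island has a nontrivial group.*

*Proof.* Suppose that distinct islands $O_1$ and $O_2$ both have group $A$. The preimage of each is connected, so it lies in a single island of $\Gamma'$.

Choose a simple path from $O_1$ to $O_2$ in $\overline\Gamma$, and realise it by a path in $\Gamma$. Let $s\ne0$ be its chain in $\mathbb Q^E$. The $p$ lifts of the path give chains $s_x$ with disjoint supports and with sum $s$.

Each difference $s_x-s_y$ is a cycle of $\overline{\Gamma'}$, so it lies in $\mathcal Z$. It is supported on a simple path of $\overline\Gamma$, so it is zero. The $s_x$ are thus equal and have disjoint supports. They all vanish, a contradiction. ∎

**Lemma 4.3.** *Let $\Gamma$ be stable and let $z\subseteq E$ be a circuit. For all large $n$ there is a closed path in $\Gamma^n$ that crosses each edge of $z$ exactly once and crosses no other special edge, such that its plain edges have trivial labels and its special edges have a common ray.*

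*Proof.* Say that a closed path *represents* $z$ if it crosses each edge of $z$ once and no other special edge. Start with any such path $\gamma$. Its label $g$ has finite order.

If $g$ moves the first level, then $\gamma^p$ lifts to a closed path made of the $p$ lifts of $\gamma$. This path represents $z$. Its label is a section of $g^p$, so has smaller order than $g$. After finitely many steps we may therefore assume that $g$ fixes the first level.

Now $\gamma$ has $p$ closed lifts. Their sets of special edges partition $z$, and each set is the support of an element of $\mathcal Z$. Since $z$ is a circuit, one lift $\gamma_1$ contains all of $z$. Its plain edges lie over plain edges, so they have trivial labels.

The lifts of $\gamma_1$ are the closed paths $\gamma_1\times\{x\}$. Again one of them contains all of $z$, so the rays of the special edges of $\gamma_1$ have the same first letter. Repeating shows that these rays are equal, and gives the required path in every further lift. ∎

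### Reduced diagrams

Fix $v$ with $H_v$ level-transitive. For each $n\ge|v|$, the groups $H_u$ with $u$ a level-$n$ descendant of $v$ are conjugate in $G^{(n)}$.

Call a connected diagram *admissible of level $n$* if:

* each special label is a product of elements $b_i^{(n)}$ whose ray is the ray of that edge;
* its group is conjugate in $G^{(n)}$ to these groups $H_u$.

Admissible diagrams exist: take the appropriate component of a lift of the wedge. The lift of an admissible diagram of level $n$ is admissible of level $n+1$.

Call an admissible diagram *minimal* if the pair
$$(\text{number of special edges},\ \text{number of islands})$$
is lexicographically least among admissible diagrams of all levels. Lifting does not increase this pair. Hence minimal diagrams are stable, and their lifts are minimal.

A minimal diagram is *reduced* if its special edges that are not loops form a spanning tree of $\overline\Gamma$. We call these edges *bridges*. Lifts of reduced diagrams are reduced, because special loops lift to loops and spanning trees are preserved.

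**Lemma 4.4.** *Reduced diagrams exist. Every reduced diagram has exactly one island with nontrivial group, which we call its root.*

*Proof.* Take a minimal diagram $\Gamma$ and a spanning tree $E_0\subseteq E$ of $\overline\Gamma$. For each $e\in E\setminus E_0$, apply Lemma 4.3 to the unique circuit in $E_0\cup\{e\}$. In one sufficiently deep lift we obtain closed paths $\gamma_e$ with directed labels.

Replace each such $e$ by a special loop at the initial vertex of $\gamma_e$, carrying the label of $\gamma_e$. The path $\gamma_e$ crosses $e$ once and no other edge of $E\setminus E_0$, so the group is unchanged. The islands and the number of special edges are also unchanged. The new diagram is therefore reduced.

If all islands of a reduced diagram had trivial group, then its group would be generated by conjugates of directed elements. It would fix the first level, contrary to level-transitivity. Uniqueness is Lemma 4.2. ∎

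**Proof of Theorem B.** (1) By Lemmas 4.1 and 3.1, it suffices to show that the group of a reduced diagram $\Gamma$ is conjugate to a polyspinal group. Indeed, that polyspinal group is then torsion and level-transitive, and so are all of its sections, which are again polyspinal.

Choose a vertex $u_n$ in the root of $\Gamma^n$. Let $\Theta_n$ be $\Gamma^n$ with its special loops removed. The bridges form a tree and only the root has nontrivial group, so
$$\pi(\Theta_n,u_n)=A.$$
Let $\mathcal C_n$ be the set of labels of the paths $\theta e\theta^{-1}$, where $e$ is a special loop and $\theta$ is a path in $\Theta_n$ from $u_n$ to the vertex of $e$. This set is finite, its elements fix the first level, and
$$\pi(\Gamma^n,u_n)=\langle a,\mathcal C_n\rangle.$$

The vertices $(u_n,x)$, $x\in X$, are joined to each other by plain paths with trivial labels. So there is an element $h_n$ that, for every $x$, labels a path in $\Theta_{n+1}$ from $(u_n,x)$ to $u_{n+1}$.

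Paths in $\Theta_n$ lift to paths in $\Theta_{n+1}$. A special loop lifts to one special loop and $p-1$ plain loops. Hence, for each $c\in\mathcal C_n$,
$$h_n^{-1}\,c|_x\,h_n\in\mathcal C_{n+1}\ \text{ for one }x,\qquad h_n^{-1}\,c|_x\,h_n\in A\ \text{ for all other }x.\tag{1}$$

Define automorphisms $w_n$ by requiring that $w_n$ fix the first level and that $w_n|_x=h_nw_{n+1}$ for all $x\in X$. This recursion determines them on every level. Each $w_n$ commutes with $a$, because its first-level sections are equal.

Put $\mathcal D_n=w_n^{-1}\mathcal C_nw_n$. By equation (1), every element of $\mathcal D_n$ fixes the first level, has one first-level section in $\mathcal D_{n+1}$, and has all its other first-level sections in $A$. So the elements of $\mathcal D_0$ are directed, and
$$w_0^{-1}\,\pi(\Gamma,u_0)\,w_0=\langle a,\mathcal D_0\rangle$$
is polyspinal.

(2) A finite-index subgroup of a level-transitive torsion polyspinal group is finitely generated and has only infinite sections. By part (1) and Lemma 3.1, its deep sections are tree-primitive. So every level-transitive torsion polyspinal group satisfies (TP).

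Take a deep level $n$, and let $v_1,\dots,v_s$ be its vertices with $H_{v_i}$ infinite. Let $K$ consist of the elements of $\operatorname{St}_H(n)$ acting trivially outside $\bigcup_i[v_i]$. It has finite index in $H$. Proposition 2.2(b) and (c), applied with $G_i=H_{v_i}$, give the required subgroup. ∎

## 5. Spinal groups

For a single ray, we can usually remove the bridges and so conjugate inside the ambient group.

**Proposition 5.1.** *Let $H$ be a finitely generated torsion subgroup of a spinal group $G=\langle a,B\rangle$, and let $H_v$ be level-transitive. At least one of the following holds.*

(i) *There is $C\le B$, active at all large levels, such that $H_u$ is conjugate in $G^{(|u|)}$ to $\langle a,C^{(|u|)}\rangle$ for all deep descendants $u$ of $v$.*

(ii) *There are $t,c\in B$ such that $t$ is active at all large levels, while $c$ is active at infinitely many levels and has at most one nontrivial side entry at each large level.*

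*Proof.* Suppose that some reduced diagram, of level $n$, has no bridges. Its group is $\langle a,C^{(n)}\rangle$, where $C^{(n)}$ is generated by the labels of its special loops. This group is level-transitive, so (i) holds.

Assume from now on that every reduced diagram has a bridge. Call an island *terminal* if it is a leaf of the tree of bridges and is not the root. We prove four claims, each for **every** reduced diagram $\Gamma$.

*Claim 1. Every terminal island contains a plain edge with nontrivial label.*

Suppose not, and let $t$ label the bridge leading to the island. An excursion across this bridge has label $tct^{-1}$, where $c$ is a product of labels of special loops. This equals $c$, since $B^{(n)}$ is abelian. So the bridge can be made plain and trivial without changing the group. This contradicts minimality.

*Claim 2. The tree of bridges is a path starting at the root. The label of each special loop has at most one nontrivial side entry at level $0$.*

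Let $U$ be a terminal island, with bridge $e$. Its group is trivial, so its preimage consists of $p$ copies of $U$ with trivial labels. Let $U^*$ be the copy met by the special lift of $e$, together with the plain loops attached to it. Then $U^*$ is an island of $\Gamma'$ and a leaf of its tree.

If $U^*$ were not the root, its plain loops would have trivial labels, contradicting Claim 1 for $\Gamma'$. So $U^*$ is the root of $\Gamma'$. Hence $\Gamma$ has only one terminal island, which proves the first assertion.

Each nontrivial side entry of a special loop gives a nontrivial plain loop in $\Gamma'$, and this loop must lie in the root $U^*$. But $U^*$ has at most one vertex over each vertex of $\Gamma$. This proves the second assertion.

Write the islands in order as $U_0,U_1,\dots,U_r$, with root $U_0$. Let $e_i$ be the bridge from $U_{i-1}$ to $U_i$, and let $t_i$ be its label.

*Claim 3. No plain path with trivial label joins the end of $e_i$ to the start of $e_{i+1}$.*

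Otherwise, replace $e_{i+1}$ by a special edge with label $t_it_{i+1}$ from the start of $e_i$ to the end of $e_{i+1}$. The result is a reduced diagram with two terminal islands, $U_i$ and $U_r$. This contradicts Claim 2.

*Claim 4. Every $t_i$ is active at level $0$.*

The part of $\Gamma$ beyond $e_1$ has a group generated by conjugates of directed elements. Its preimage therefore consists of $p$ disjoint copies. Call each copy, together with its lift of $e_1$, a *sheet*. The sheets are attached to the preimage of $U_0$, which is connected and has trivial labels.

By Claim 3, the special lifts of $e_i$ and $e_{i+1}$ lie in different sheets. Each sheet containing a bridge contributes a bridge incident to the island that contains the preimage of $U_0$. By Claim 2 for $\Gamma'$, there are at most two such sheets. So the special lifts of $e_1,\dots,e_r$ alternate between two sheets.

Suppose that $t_i$ is not active at level $0$. Then all plain lifts of $e_i$ have trivial labels.

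If $i<r$, walk back from the special lift of $e_{i+1}$ in its sheet, crossing a plain lift of $e_i$. If $i>1$, we reach the special lift of $e_{i-1}$. If $i=1$, we reach the preimage of $U_0$, and through it the special lift of $e_1$. The path is plain and has trivial label, contradicting Claim 3 for $\Gamma'$.

If $i=r$, consider the terminal island of $\Gamma'$. For $r>1$ it is the part of a sheet beyond the special lift of $e_{r-1}$. For $r=1$ it is the only island other than $U_1^*$. In both cases its edges are lifts of plain edges, plain lifts of $e_r$, and plain loops. The first two kinds have trivial labels. So do the loops, since this island is not the root. This contradicts Claim 1 and proves Claim 4.

Finally, apply Claims 2 and 4 to all lifts of one reduced diagram. Any bridge supplies $t$. The label of some special loop is active at infinitely many levels, since otherwise a deep lift would have group $A$. That loop supplies $c$. ∎

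**Lemma 5.2.** *If $\langle a,B\rangle$ is a level-transitive torsion spinal group, then no $b\in B$ has exactly one nontrivial side entry at every large level.*

*Proof.* Suppose that $b$ does. For large $n$ and $j\ne0$, the element $(a^jb^{(n)})^p$ fixes the first level and has a section conjugate to $a^{j'}b^{(n+1)}$ with $j'\ne0$. The order of $a^jb^{(n)}$ is finite and is at least $p$ times the order of $a^{j'}b^{(n+1)}$. This gives an infinite decreasing sequence of positive integers. ∎

**Proof of Theorem C.** Assume $(*)$, and let $H\le G$ be finitely generated. By Lemma 4.1 we need only consider level-transitive sections $H_v$.

In case (ii) of Proposition 5.1, condition $(*)$ gives $B^{(n)}=\langle t^{(n)}\rangle$ for large $n$. Then $c^{(n)}$ is a nontrivial power of $t^{(n)}$, so $c$ is active at all large levels. This contradicts Lemma 5.2. So (i) holds, and $(*)$ gives $H_u=G^{(|u|)}=G_u$ for all deep descendants $u$ of $v$. Thus $G$ has weak SIP.

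Conversely, suppose that $C$ is active at all levels $n\ge N$ and that $C^{(n)}\ne B^{(n)}$ for all $n$. The subgroups $\{b\in B:b^{(n)}\in C^{(n)}\}$ increase with $n$ and are proper. Since $B$ is finite, some $b\in B$ lies in none of them.

Take $v$ of level $N$. Since $G_v=G^{(N)}$, there is a finitely generated $H\le\operatorname{St}_G(v)$ with $H_v=\langle a,C^{(N)}\rangle$. At level-$n$ descendants of $v$, its section is $S=\langle a,C^{(n)}\rangle$. We show that $S$ has infinite index in $G^{(n)}$.

For $g\in G^{(n)}$, let $\Sigma(g)$ be the set of rays having infinitely many prefixes $u$ with $g|_u\notin C^{(n+|u|)}$. The product rule for sections gives, for all $s\in S$,
$$\Sigma(s)=\emptyset,\qquad\Sigma(gs)=\Sigma(g),\qquad\Sigma(sb^{(n)})=\{0^\infty s^{-1}\}.$$
So $\Sigma$ is constant on each coset $gS$. It takes infinitely many values, because $S$ is level-transitive. Hence the index is infinite, and weak SIP fails.

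The groups $G_\omega$ of [Gr1, Gr2] are, after relabelling letters, level-transitive spinal groups in which $B$ has rank at most two and each element of $B$ has at most one nontrivial side entry per level. If $G_\omega$ is torsion, Lemma 5.2 shows that no cyclic subgroup of $B$ is active at all large levels. So $(*)$ holds. Condition (TP) was established in the proof of Theorem B, and Theorem A gives the remaining assertions. ∎

**Proof of Theorem D.** An element of $B$ has the same side entries at every level. So Lemma 5.2 excludes case (ii) of Proposition 5.1. Together with Lemma 4.1, this proves the first assertion. If $B$ is not cyclic, any subgroup of order $p$ violates $(*)$, so weak SIP fails.

It remains to prove LERF. By [GU], the profinite topology of $G$ is the topology defined by the level stabilisers.

*Step 1. For $1\ne C\le B$, every finite-index subgroup of $S=\langle a,C\rangle$ is closed in $G$.*

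Along each ray $\xi$, the sections of an element $g\in G$ are eventually equal to a fixed element $g_\xi\in B$, and $g_\xi=1$ for all but finitely many $\xi$. This holds for the generators and is preserved by products, with $(gh)_\xi=g_\xi h_{\xi g}$. Hence
$$\tau(g)=\prod_\xi g_\xi$$
defines a homomorphism $G\to B$. It is the identity on $B$, and $\tau(S)=C$. The closure $\overline S$ of $S$ in $G$ therefore satisfies $\overline S\cap B=C$.

Let $g\in\overline S$. Section maps are continuous and preserve $S$, so all sections of $g$ lie in $\overline S$. By compactness of $\partial T$, there is a level $n$ on which all sections of $g$ lie in $A\cup B$. They therefore lie in $A\cup C\subseteq S$.

By Lemma 3.1 and [GU], both applied to $S$, the group $\operatorname{St}_S(n)$ contains $\operatorname{St}_S(m)^{X^n}$ for some $m$. Choose $s\in S$ with $gs^{-1}\in\operatorname{St}_G(n+m)$. Then $gs^{-1}\in\operatorname{St}_S(m)^{X^n}\le S$. So $S$ is closed.

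By [GU] again, any finite-index subgroup of $S$ is a finite union of cosets of some $S\cap\operatorname{St}_G(l)$. It is therefore closed as well.

*Step 2. Every finitely generated $H\le G$ is closed.*

Take a deep level $n$, and let $\Pi\le G^{X^n}$ be the product of the infinite groups $H_v$ with $|v|=n$. By Step 1 and the first assertion, every finite-index subgroup of $\Pi$ is closed in $G^{X^n}$.

The subgroup $K=\operatorname{St}_H(n)\cap\Pi$ has finite index in $H$. By Proposition 2.2(a), it is an intersection of finite-index subgroups of $\Pi$. So $K$ is closed in $G^{X^n}$, hence in $\operatorname{St}_G(n)$, and hence in $G$. Therefore $H$ is closed in $G$. ∎
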